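\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry,cite,tikz}
\usepackage{hyperref}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\LC{\mathcal{C}}
\def\Sol{\mathcal{S}}
\def\Bd{\mathcal{B}}
\def\Rad{\mathcal{R}}
\def\Op{\mathcal{O}}
\def\A{\mathcal{A}}
\def\D{\Delta}
\def\pa{\partial}
\def\tV{\widetilde{V}}
\def\sph{\mathbf{S}^{d-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fz}[2]{{}_0F_1\!\left(;#1;#2\right)}
\newcommand{\Fo}[1]{{}_1F_1\!\left(2h;h;#1\right)}
\newenvironment{statement}[1]{\begin{quote}\textbf{#1}\ \itshape}{\end{quote}}

\title{Radon transform of massive fields and locality in Minkowski space holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bijection between the free scalar fields with compactly supported
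Cauchy data in Minkowski space and an explicitly described set of towers of
conformal fields on a sphere of codimension two. It holds for every mass and in
every spacetime dimension from three upwards. The map is a Radon transform over
null hyperplanes, corrected for the mass by a Vekua operator, and its inverse is a
convergent sum of bulk reconstructions. We prove that it is local: a massive field
vanishes at spacelike separation from a compact convex region containing the origin
if and only if its transform vanishes on the null hyperplanes that miss the region.
The transform is entire in the squared mass. Up to an average over dilations, it is
the only Lorentz covariant transform of its weight with this locality.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A holographic description trades the fields in a spacetime for fields on a space of
lower dimension. In anti-de Sitter space a local bulk field can be written in terms
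of boundary fields by bulk reconstruction \cite{hkll}, which may be viewed as an
inverse Radon transform \cite{brs}. For Minkowski space the boundary fields are
usually placed on a sphere of codimension two, on which the Lorentz group acts
conformally \cite{dbs,ps}. Bhowmick and Ray \cite{br} approached this setting
through integral geometry. They took the Radon transform of a free massive scalar,
identified its amplitudes with fields on the Euclidean anti-de Sitter (EadS) or the
de Sitter space, and reconstructed these from a field of one scaling dimension $\D$
on the sphere. A single $\D$ produces only eigenfunctions of the Lorentz Casimir
operator, and the range of their map is not determined. The two patches are treated
separately, some constants degenerate when the number of space dimensions is odd,
and the massless limit is singular.

For square integrable wavefunctions, completeness is obtained by superposing the
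principal series \cite{ps,in}, and for massless fields integer bases are also known
\cite{fpr,cms}. These expansions do not show where in the bulk a massive field is
located. In fact, the principal series coefficients of a massive packet of finite
energy are spread over the whole sphere for all but countably many dimensions
\cite{mol}. A massless field can be located through its radiation field, which is a
Radon transform \cite{fried} and obeys Helgason's support theorem \cite{helg}. A
massive field has no radiation field \cite{helfer}, and several substitutes have
been proposed. Dappiaggi \cite{dap} mapped massive solutions covariantly to massless
ones by harmonic analysis on the mass shell. Zheng \cite{zheng} embedded the
one-particle space isometrically in an overcomplete space of Carrollian states.
Chen, Hu, Liu and Ma \cite{chlm} found a Poincar\'e covariant transform that uses
complex momenta and infinitely many primaries. Costeri, Dappiaggi and Ferrari
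\cite{cdf} obtained a symplectic map to null infinity by switching the mass off, the
map depending on the switching function. As far as we know, none of these
correspondences comes with a support theorem.

In this article we give a correspondence that is bijective, Lorentz covariant,
regular at zero mass and local. It applies to all solutions whose Cauchy data are
compactly supported distributions, on the whole of Minkowski space at once.

The construction runs as follows. A plane wave concentrated on a null hyperplane
solves the wave equation. An integral along the rays through the origin, defined in
\eqref{V}, turns it into a solution of the Klein--Gordon equation. Pairing the bulk
field with this solution defines its Radon transform \eqref{Rdef}. The moments of
the transform in retarded time form a tower of conformal fields of dimensions
$0,-1,-2,\ldots$ on the sphere. We find the exact range, which does not depend on
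the mass. Bulk reconstruction applied to the tower, with the weights given in
\eqref{inv}, returns the amplitudes on EadS and hence the field. This is statement
(I), and it closes the following cycle.
\begin{center}
\begin{tikzpicture}[b/.style={rectangle,draw,fill=black!12,rounded corners,
text width=9em,text centered,minimum height=2.8em,font=\small}]
\node[b] (A) at (0,0) {Field on Minkowski space};
\node[b] (B) at (8,0) {Function of null hyperplanes};
\node[b] (C) at (8,-2.3) {Tower of fields on $\sph$};
\node[b] (D) at (0,-2.3) {Amplitudes on EadS};
\draw[thick,-latex] (A) -- node[above] {\scriptsize Radon transform $\Rad_m$} (B);
\draw[thick,-latex] (B) -- node[left] {\scriptsize Moments} (C);
\draw[thick,-latex] (C) -- node[above] {\scriptsize Bulk reconstruction} (D);
\draw[thick,-latex] (D) -- node[right] {\scriptsize Inverse Radon transform} (A);
\end{tikzpicture}
\end{center}
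Statement (II) is the support theorem. It matches a Rindler wedge with two half-lines
of hyperplanes, and a convex region containing the origin with the hyperplanes that
meet it. In particular, the radius of the Cauchy data is the growth rate of the
tower, \eqref{radius}. Statement (III) says that covariance and locality determine
the transform up to an average over dilations, and that the condition on the origin
cannot be removed when the mass is non-zero.

The integral along rays is the Lorentzian version of Vekua's operator for the
Helmholtz equation \cite{vekua,mhp}. Relating functions on a quadric to functions on
the light cone through harmonic extension is an idea found in
\cite{mf,fm,dap}. The massless parts of our arguments follow Helgason's range
theorem \cite{helg} and Strichartz's local support theorem \cite{str}, and are
written out in the form we need. What is new is the massive transform, with its
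range, inversion, locality and uniqueness.

The article is arranged as follows. Section~\ref{sec:geom} describes the fields and
the geometry. Section~\ref{sec:radon} defines the transform. In
section~\ref{sec:hol} we prove (I) and (II), and then treat the principal series and
fields without decay. Section~\ref{sec:massless} takes the massless limit.
Section~\ref{sec:rep} contains (III) and the action of translations, and
section~\ref{sec:sum} is a summary. Two hypergeometric identities are proved in the
Appendix.

\section{Hyperplanes and wedges in the Minkowski space}
\label{sec:geom}
Let $\M$ be the Minkowski space of dimension $d+1$, with $d\geqslant2$. Its points
are written $X=(t,x)$, with $X^2=X\cdot X=-t^2+|x|^2$. We set
\begin{equation}
h=\frac{d-1}{2}.
\end{equation}
Lorentz transformations are taken to be proper and orthochronous. The EadS space and
the forward light cone are
\begin{equation}
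\U=\{U;\ U^2=-1,\ U^0>0\},\qquad \LC=\{q;\ q^2=0,\ q^0>0\},
\end{equation}
and $dU=dU^1\cdots dU^d/U^0$ is the invariant volume on $\U$. The sphere $\sph$ is
the set of rays of $\LC$, represented by $q=(1,\omega)$ with $|\omega|=1$. Its round
measure $d\omega$ is normalised to total mass one. A conformal field of dimension
$\D$ is a function on $\LC$ homogeneous of degree $-\D$. The integral $\int d\omega$
of a field of dimension $2h$ is Lorentz invariant.

\subsection{Localised fields}
For $m\geqslant0$ we consider complex solutions of
\begin{equation}
\label{KG}
\Box\phi=m^2\phi .
\end{equation}
Let $\Sol_m$ be the space of distributional solutions with compactly supported Cauchy
data. We recall some standard facts. The solution $E_m$ with data $(0,\delta)$ at
$t=0$ is Lorentz invariant and vanishes at spacelike points. The elements of $\Sol_m$
are exactly the convolutions $\phi=E_m*J$ with a compactly supported distribution
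$J$, which we call a source of $\phi$. If $\phi=f$ and $\pa_t\phi=g$ on the plane
$t=t_0$, one source is
\begin{equation}
\label{src}
J=\delta(t-t_0)\,g+\delta'(t-t_0)\,f .
\end{equation}
For a smooth solution $\psi$ of \eqref{KG}, of arbitrary growth, Green's formula
gives the Klein--Gordon pairing
\begin{equation}
\label{pair}
(\phi,\psi)=\langle J,\psi\rangle
=\langle g,\psi|_{t_0}\rangle-\langle f,\pa_t\psi|_{t_0}\rangle .
\end{equation}
It is Lorentz invariant and independent of the choice of $J$ and $t_0$. Since Cauchy
data are arbitrary, it is non-degenerate in both arguments.

The amplitude of $\phi$ is $A(p)=(\phi,e^{ip\cdot X})$, for $p^2=-m^2$. It is
polynomially bounded for real $p$. For $m>0$ the Fourier representation of $E_m$
gives, as a tempered distribution on all of $\M$,
\begin{equation}
\label{phiA}
\phi(X)=\frac{m^{d-1}}{2i(2\pi)^d}\int_{\U}dU
\left(e^{-imU\cdot X}A(mU)-e^{imU\cdot X}A(-mU)\right).
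\end{equation}
The integral of $\phi$ over the spacelike hyperplane $\lambda+U\cdot X=0$ is
\begin{equation}
\widehat\phi(\lambda,U)=\frac{e^{im\lambda}A(mU)-e^{-im\lambda}A(-mU)}{2im},
\end{equation}
as is seen in the rest frame of $U$. Thus $A(\pm mU)$ are, up to constants, the two
fields on EadS of \cite{br}, and \eqref{phiA} is the inverse Radon transform. The
bulk reconstruction kernel of \cite{br} is, in covariant form,
\begin{equation}
\label{kernel}
K_\D(U|q)=(-q\cdot U)^{\D-2h}.
\end{equation}

\subsection{Null hyperplanes and wedges}
For $\lambda\in\R$ and $q\in\LC$ let $\varpi(\lambda,q)$ be the null hyperplane
\begin{equation}
\lambda+q\cdot X=0 .
\end{equation}
For $q=(1,\omega)$ this reads $\lambda=t-\omega\cdot x$. The null hyperplanes are
therefore labelled by the points of future null infinity, with $\lambda$ the
retarded time.

For a set $\Omega\subset\M$, let $\Omega'$ be the set of points spacelike to every
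point of $\Omega$. Two non-parallel vectors $q_1,q_2\in\LC$ and two real numbers
$b_1,b_2$ define a Rindler wedge
\begin{equation}
\label{wedge}
W(q_1,b_1;q_2,b_2)=\{X;\ -q_1\cdot X>b_1,\ \ q_2\cdot X>b_2\}.
\end{equation}
By a Lorentz transformation and a rescaling of each pair $(q_i,b_i)$ we can arrange
that $q_1=(1,-e)$ and $q_2=(1,e)$, with $e$ the unit vector along $x^1$. Then
\begin{equation}
\label{frame}
W=\{x^1-a>|t-t_0|\},\qquad a=\frac{b_1+b_2}{2},\quad t_0=\frac{b_1-b_2}{2}.
\end{equation}
The set $W'$ is the opposite closed wedge, $-q_1\cdot X\leqslant b_1$,
$q_2\cdot X\leqslant b_2$. It is convex, and it contains the origin exactly when
$b_1,b_2\geqslant0$.

For a compact convex set $\Omega$ let
\begin{equation}
b_\pm(q)=\max_{Y\in\Omega}\,(\mp q\cdot Y).
\end{equation}
The hyperplane $\varpi(\lambda,q)$ meets $\Omega$ if and only if
$-b_-(q)\leqslant\lambda\leqslant b_+(q)$. We shall use the covering
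\begin{equation}
\label{cover}
\Omega'=\bigcup_{q_1,q_2}W\big(q_1,b_+(q_1);q_2,b_-(q_2)\big).
\end{equation}
Each of these wedges lies in $\Omega'$, because $\Omega\subset W'$. Conversely, let
$X\in\Omega'$. The compact convex set $X-\Omega$ is disjoint from the closed future
cone and from the closed past cone. Separating it strictly from each gives a future
causal vector and a past causal vector whose products with all elements of
$X-\Omega$ are positive. Every vector of the segment joining them has the same
property, so the segment avoids zero. It therefore contains a vector $q_2$ and a
vector $-q_1$, with $q_1,q_2\in\LC$. For $Y\in\Omega$ we have
$q_2\cdot(X-Y)>0>q_1\cdot(X-Y)$. Hence $q_1$ and $q_2$ are not parallel, and $X$
belongs to the corresponding wedge.

\section{Radon transform}
\label{sec:radon}
For a massless field the pairing \eqref{pair} with $\delta(\lambda+q\cdot X)$ is the
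Radon transform of the source over $\varpi(\lambda,q)$. For $m>0$ this plane wave is
not a solution, and the result would depend on the choice of source. We first
correct the plane wave.

\subsection{Vekua operator}
Throughout the article we write
\begin{equation}
y=\frac{m^2X^2}{4}.
\end{equation}
For $c>1$ and a smooth function $\psi$ on $\M$, let
\begin{align}
\label{V}
V_c\psi(X)&=\psi(X)+y\int_0^1 ds\;s^{c-1}\,\Fz{2}{(1-s)y}\,\psi(sX),\\
\label{Vt}
\tV_c\psi(X)&=\psi(X)-y\int_0^1 ds\;s^{c-1}\,\Fz{2}{-s(1-s)y}\,\psi(sX).
\end{align}
The kernels are entire in $X$, so nothing special happens on the light cone. Both
operators are continuous on $C^\infty(\M)$ and commute with Lorentz transformations.
On a homogeneous polynomial $P$ of degree $n$, expanding the kernels and using the
Beta integral gives
\begin{equation}
\label{Vpol}
V_cP=P\sum_{k=0}^\infty\frac{y^k}{k!\,(n+c)_k},\qquad
\tV_cP=P\sum_{k=0}^\infty\frac{(-y)^k}{k!\,(n+c+k-1)_k},
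\end{equation}
where $(c)_k=\Gamma(c+k)/\Gamma(c)$. We show in the Appendix that $\tV_c$ is the
inverse of $V_c$ on $C^\infty(\M)$. Direct differentiation gives
\begin{equation}
\Box(y^kP)=y^k\,\Box P+m^2k(n+h+k)\,y^{k-1}P .
\end{equation}
Inserting this in \eqref{Vpol}, and noting that $\Box P$ has degree $n-2$, we obtain
\begin{equation}
\label{inter}
(\Box-m^2)V_{h+1}=V_{h+3}\,\Box
\end{equation}
on polynomials. These are dense in $C^\infty(\M)$, so \eqref{inter} holds in general.
Let $V=V_{h+1}$ and $\tV=\tV_{h+1}$. Since $V$ and $V_{h+3}$ are invertible, $V$ is a
bijection from the smooth solutions of the wave equation onto those of \eqref{KG}.

The transposes $V^t$ and $\tV^t$ are mutually inverse maps of the compactly supported
distributions. If $\psi$ vanishes in a convex open set containing the origin, then so
do $V\psi$ and $\tV\psi$. It follows that for a closed convex set $L$ containing the
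origin,
\begin{equation}
\label{star}
\supp J\subset L\quad\Longleftrightarrow\quad\supp V^tJ\subset L .
\end{equation}
To $\phi=E_m*J$ we associate the massless field
\begin{equation}
\label{phi0}
\phi_0=E_0*V^tJ .
\end{equation}
For every smooth solution $\psi$ of the wave equation we have
$(\phi_0,\psi)=(\phi,V\psi)$. Hence $\phi_0$ depends only on $\phi$, and it vanishes
only if $\phi$ does. Every $\phi_0=E_0*J_0$ arises in this way, from
\begin{equation}
\label{back}
\phi=E_m*\tV^tJ_0 .
\end{equation}
Thus $\phi\mapsto\phi_0$ is a Lorentz covariant bijection from $\Sol_m$ onto
$\Sol_0$.

\subsection{The transform and its moments}
For a smooth function $\chi$ on $\R$, the function $\chi(-q\cdot X)$ solves the wave
equation. We define the Radon transform $F=\Rad_m\phi$ as the compactly supported
distribution in $\lambda$ given by
\begin{equation}
\label{Rdef}
\langle F(\cdot,q),\chi\rangle=\big(\phi,V[\chi(-q\cdot X)]\big)
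=\langle V^tJ,\chi(-q\cdot X)\rangle .
\end{equation}
It depends smoothly on $q$, and $\Rad_m\phi=\Rad_0\phi_0$. Written out,
\begin{multline}
\label{Rexp}
F(\lambda,q)=\int d^{d+1}X\,J(X)\Big(\delta(\lambda+q\cdot X)\\
+y\int_0^1ds\;s^h\,\Fz{2}{(1-s)y}\,\delta(\lambda+s\,q\cdot X)\Big).
\end{multline}
The mass adds a tail, which lies on the side of the hyperplane away from the origin.
The transform is Lorentz covariant and obeys
$F(\varrho\lambda,\varrho q)=\varrho^{-1}F(\lambda,q)$ for $\varrho>0$.

By \eqref{Vpol} the moments of $F$ are
\begin{equation}
\label{On}
\Op_n(q)=\langle F(\cdot,q),\lambda^n\rangle=(\phi,\psi_n),\qquad
\psi_n=(-q\cdot X)^n\,\Fz{n+h+1}{y},
\end{equation}
for $n=0,1,2,\ldots$. The moment $\Op_n$ is a conformal field of dimension $\D=-n$.
A compactly supported distribution is determined by its moments, so the tower
$(\Op_n)$ is equivalent to $F$. Its generating function is the Fourier transform
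\begin{equation}
\label{Adef}
\A(\zeta,q)=\langle F(\cdot,q),e^{-i\zeta\lambda}\rangle
=\sum_{n=0}^\infty\frac{(-i\zeta)^n}{n!}\,\Op_n(q).
\end{equation}

Let $\Bd$ be the space of all families $F(\cdot,q)$, $q\in\LC$, of compactly
supported distributions on $\R$ with the following two properties.
\begin{itemize}
\item[(B1)] Each moment $\Op_n$ is the restriction to $\LC$ of a homogeneous
polynomial of degree $n$ in $q$.
\item[(B2)] There are constants $C,N,R$ such that
$|\A(\zeta,q)|\leqslant C(1+|\zeta|)^Ne^{R|\operatorname{Im}\zeta|}$ for all
$\zeta\in\C$ and all $q=(1,\omega)$.
\end{itemize}
The second property says that the support and the order of $F$ are bounded uniformly
over the sphere. The last expression in \eqref{Rdef} shows that $\Rad_m\phi\in\Bd$.
The definition of $\Bd$ does not involve the mass.

\section{Holographic correspondence}
\label{sec:hol}
\subsection{Range and bulk reconstruction}
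We can now state the correspondence.
\begin{statement}{(I)}
For every $d\geqslant2$ and $m\geqslant0$, the transform $\Rad_m$ is a Lorentz
covariant bijection from $\Sol_m$ onto $\Bd$. For $m>0$ the field is recovered from
\eqref{phiA} with
\begin{equation}
\label{inv}
\begin{split}
A(\pm mU)&=\int d\omega\,(-q\cdot U)^{-2h}
\left\langle F(\cdot,q),\,\Fo{\frac{\pm im\lambda}{2\,q\cdot U}}\right\rangle\\
&=\sum_{n=0}^\infty\frac{(2h)_n}{(h)_n\,n!}\left(\mp\frac{im}{2}\right)^{n}
\int d\omega\;K_{-n}(U|q)\,\Op_n(q).
\end{split}
\end{equation}
The series converges absolutely and locally uniformly on $\U$.
\end{statement}

Since $\phi\mapsto\phi_0$ is bijective, it suffices to prove bijectivity for $m=0$.
Let $(f,g)$ be the Cauchy data at $t=0$, with Fourier transforms
$\check g(k)=\langle g,e^{ik\cdot x}\rangle$ and $\check f$. Writing
$\A(\zeta,\omega)$ for the value at $q=(1,\omega)$, equation \eqref{pair} gives
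\begin{equation}
\label{slice}
\A(\zeta,\omega)=\check g(\zeta\omega)+i\zeta\check f(\zeta\omega).
\end{equation}
Therefore
\begin{equation}
\label{fg}
\check g(\zeta\omega)=\frac{\A(\zeta,\omega)+\A(-\zeta,-\omega)}{2},\qquad
\check f(\zeta\omega)=\frac{\A(\zeta,\omega)-\A(-\zeta,-\omega)}{2i\zeta}.
\end{equation}
This proves injectivity and gives the inverse for $m=0$.

For surjectivity, let $F\in\Bd$. Cauchy's estimate on the circle $|\zeta|=n$ and (B2)
give constants $C_1,R_1$ such that
\begin{equation}
\label{geo}
|\Op_n(1,\omega)|\leqslant C_1R_1^n .
\end{equation}
Using (B1), and replacing $(q^0)^2$ by $|\vec q\,|^2$, we write
$\Op_n(q)=G_n(\vec q\,)+q^0H_{n-1}(\vec q\,)$. Here $G_n$ and $H_{n-1}$ are
homogeneous polynomials on $\R^d$ of the degrees indicated, and $H_{-1}=0$. They have
opposite parity, so each obeys the bound \eqref{geo} on the unit sphere.

A homogeneous polynomial $P$ of degree $n$ satisfies
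$|P(z)|\leqslant(2|z|)^n\sup_{\sph}|P|$ for $z\in\C^d$. Indeed, $P(z/2)$ is the
coefficient of $e^{-in\theta}$ in
$P(\cos\theta\operatorname{Re}z+\sin\theta\operatorname{Im}z)$. Hence
\begin{equation}
\check g(k)=\sum_{n\geqslant0}\frac{(-i)^n}{n!}\,G_n(k),\qquad
\check f(k)=-\sum_{n\geqslant1}\frac{(-i)^{n-1}}{n!}\,H_{n-1}(k)
\end{equation}
are entire functions of exponential type on $\C^d$. They satisfy \eqref{slice} by
construction, and so also \eqref{fg}. By (B2) they are then polynomially bounded on
$\R^d$. By the Paley--Wiener--Schwartz theorem \cite{schwartz}, an entire function of
exponential type with polynomial growth on $\R^d$ is the Fourier transform of a
compactly supported distribution. We thus obtain Cauchy data $(f,g)$. The transform
of the corresponding solution has the same moments as $F$ for $q^0=1$, and by
homogeneity for all $q$. It therefore equals $F$.

To invert the transform for $m>0$ we write
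$A(\pm mU)=(\phi_0,\tV e^{\pm imU\cdot X})$. It is shown in the Appendix that
\begin{equation}
\label{plane}
\tV e^{\pm imU\cdot X}=\int d\omega\,(-q\cdot U)^{-2h}\,
\Fo{\mp\frac{im\,q\cdot X}{2\,q\cdot U}} .
\end{equation}
The integrand is a smooth function of $\omega$ and of $\lambda=-q\cdot X$. Pairing
with $\phi_0$ and using \eqref{Rdef} yields the first line of \eqref{inv}. Expanding
the confluent hypergeometric function yields the second. Its convergence follows from
\eqref{geo}, since $(2h)_n/(h)_n$ grows like a power of $n$. This proves (I).

Each term of \eqref{inv} has the form proposed in \cite{br}, with $\D=-n$. The
boundary fields are now determined by the bulk field through \eqref{On}, and the
weights are finite and non-zero for even and odd $d$ alike. For $d=3$ the kernel in
the first line is elementary, ${}_1F_1(2;1;z)=(1+z)e^z$.

\subsection{Locality}
We regard $F=\Rad_m\phi$ as a distribution on $\R\times\LC$, and write $\supp F$ for
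its support there.
\begin{statement}{(II)}
Let $d\geqslant2$, $m\geqslant0$ and $\phi\in\Sol_m$.

(a) If $b_1,b_2\geqslant0$, then $\phi$ vanishes in the wedge $W(q_1,b_1;q_2,b_2)$ if
and only if $\supp F$ meets neither of the half-lines
\begin{equation}
\label{half}
\{(\lambda,q_1);\ \lambda>b_1\},\qquad\{(\lambda,q_2);\ \lambda<-b_2\}.
\end{equation}

(b) If $\Omega$ is compact, convex and contains the origin, then $\phi$ vanishes in
$\Omega'$ if and only if $\varpi(\lambda,q)$ meets $\Omega$ for every
$(\lambda,q)\in\supp F$.
\end{statement}

Let us prove (a) in the frame \eqref{frame}. Suppose that $\phi$ vanishes in $W$. Its
Cauchy data on $t=t_0$ are then supported in $x^1\leqslant a$, so the source
\eqref{src} is supported in $W'$. By \eqref{star}, $V^tJ$ is supported in a compact
set $L\subset W'$. By \eqref{Rdef}, $\supp F$ lies in the closed set of pairs
$(-q\cdot X,q)$ with $X\in L$. This set misses both half-lines.

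Conversely, suppose that $\supp F$ misses them, and fix $\epsilon>0$. The support is
closed, and it is bounded in $\lambda$ for $q^0=1$. Hence, for $\omega$ near $e$, the
distribution $F(\cdot,(1,-\omega))$ vanishes for $\lambda>b_1+\epsilon$, and
$F(\cdot,(1,\omega))$ vanishes for $\lambda<-b_2-\epsilon$. Let $(f,g)$ be the Cauchy
data of the massless field $\phi_0$ on $t=t_0$, and let $\chi$ be smooth and
supported in $(a+\epsilon,\infty)$. We test the first distribution with
$\chi(\lambda-t_0)$ and the second with $\chi(t_0-\lambda)$. By \eqref{pair} this
gives
\begin{equation}
\langle g,\chi(\omega\cdot x)\rangle\mp\langle f,\chi'(\omega\cdot x)\rangle=0 .
\end{equation}
Both terms therefore vanish. Every such $\chi$ is the derivative of another one, so
both $f$ and $g$ annihilate $\chi(\omega\cdot x)$.

Now write $x=(x^1,x_\perp)$, and let $\chi$ be supported in $(a+2\epsilon,\infty)$.
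For small $\xi\in\R^{d-1}$ the function $\chi(x^1+\xi\cdot x_\perp)$ is of the form
just considered, so $\langle g,\chi(x^1+\xi\cdot x_\perp)\rangle=0$. Differentiating
at $\xi=0$ gives, for every multi-index $\alpha$,
\begin{equation}
\langle g,\,x_\perp^\alpha\,\chi^{(|\alpha|)}(x^1)\rangle=0 .
\end{equation}
Here $\chi^{(|\alpha|)}$ is an arbitrary smooth function supported in
$(a+2\epsilon,\infty)$. As $g$ has compact support and polynomials are dense in
$C^\infty(\R^{d-1})$, it follows that $g$ vanishes for $x^1>a+2\epsilon$. The same
holds for $f$, and $\epsilon$ is arbitrary.

Thus $\phi_0$ has a source $J_0$ supported in $W'$. By \eqref{star} the source
$\tV^tJ_0$ of $\phi$ in \eqref{back} is also supported in $W'$. Since $E_m$ vanishes
at spacelike points, $\phi$ vanishes in $W$. This proves (a).

For (b), we have $b_\pm\geqslant0$ because $\Omega$ contains the origin. By
\eqref{cover}, $\phi$ vanishes in $\Omega'$ if and only if it vanishes in every wedge
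of that covering. By (a), this holds if and only if
$-b_-(q)\leqslant\lambda\leqslant b_+(q)$ on $\supp F$. This proves (II).

The support can be read off from the tower. For large $z$,
\begin{equation}
\sum_{n=0}^\infty\frac{\Op_n(q)}{z^{n+1}}
=\Big\langle F(\cdot,q),\frac1{z-\lambda}\Big\rangle .
\end{equation}
The right side is holomorphic off the support of $F(\cdot,q)$, and its jump across
the real axis is $-2\pi iF$. Hence $\limsup_n|\Op_n(q)|^{1/n}$ is the largest value
of $|\lambda|$ on that support, or zero if the support is empty. Let us apply (b) to
the causal diamond $|t|+|x|\leqslant R$, for which $b_\pm(q)=Rq^0$. A field vanishes
spacelike to this diamond exactly when its Cauchy data at $t=0$ are supported in
$|x|\leqslant R$. The smallest such radius is therefore
\begin{equation}
\label{radius}
R(\phi)=\sup_{\omega\in\sph}\ \limsup_{n\to\infty}\ |\Op_n(1,\omega)|^{1/n},
\end{equation}
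whatever the mass.

\subsection{Principal series}
Let $m>0$, and suppose that the Cauchy data are smooth. We may then take $J$ to be
smooth. By \eqref{Rexp},
\begin{equation}
\A(\zeta,q)=\check J(\zeta q)+\int_0^1ds\;s^h\,\check J_s(s\zeta q),\qquad
J_s=y\,\Fz{2}{(1-s)y}\,J,
\end{equation}
where $\check J(p)=\langle J,e^{ip\cdot X}\rangle$. The functions $\check J_s$ form a
bounded set in the Schwartz space. Hence
$(\zeta\pa_\zeta)^j\A=O((1+|\zeta|)^{-h-1})$ for real $\zeta$ and every $j$,
uniformly on the sphere. The Mellin modes
\begin{equation}
\label{mellin}
\tilde\phi^\pm_\D(q)=\int_0^\infty d\zeta\;\zeta^{\D-1}\A(\pm\zeta,q)
\end{equation}
are thus holomorphic for $0<\operatorname{Re}\D<h+1$, and they decrease rapidly on
vertical lines. They are conformal fields of dimension $\D$. By \eqref{Adef} they
continue meromorphically to the left, with residue $(\mp i)^n\Op_n/n!$ at $\D=-n$.

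The weights in \eqref{inv} are the values at $\D=-n$ of
\begin{equation}
\gamma(\D)=\frac{\Gamma(h)\,\Gamma(2h-\D)}{\Gamma(2h)\,\Gamma(h-\D)} .
\end{equation}
Choose an integer $k>h$. By the Beta integral, the operator
\begin{equation}
u\ \longmapsto\ \frac{\Gamma(h)}{\Gamma(2h)\Gamma(k-h)}\int_0^1ds\;
s^{2h-1}(1-s)^{k-h-1}\big[(h+\zeta\pa_\zeta)_k\,u\big](s\zeta)
\end{equation}
multiplies $\zeta^{-\D}$ by $\gamma(\D)$ whenever $\operatorname{Re}\D<2h$. We apply
it to $\A(\pm\zeta,q)$, once through the Taylor series \eqref{Adef} and once through
the inverse of \eqref{mellin} on the line $\operatorname{Re}\D=h$. All sums and
integrals converge absolutely. Equating the two results at $\zeta=-m/(2q\cdot U)$
turns \eqref{inv} into
\begin{equation}
\label{prin}
A(\pm mU)=\int_{h-i\infty}^{h+i\infty}\frac{d\D}{2\pi i}\,\gamma(\D)
\left(\frac m2\right)^{-\D}\int d\omega\;K_\D(U|q)\,\tilde\phi^\pm_\D(q).
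\end{equation}
With \eqref{phiA}, this is an expansion in the massive conformal primary
wavefunctions of \cite{ps}. The coefficients of such an expansion are not unique,
since the shadow transform relates $\D$ to $2h-\D$. With the choice \eqref{mellin},
their residues locate the field in the bulk through (II).

\subsection{Fields without decay}
The corrected plane waves also reconstruct fields of arbitrary growth. Every smooth
solution $\psi$ of \eqref{KG} can be written, on all of $\M$, as
\begin{equation}
\label{whit}
\psi(X)=\int d\omega\;V[\chi(-q\cdot X,\omega)],
\end{equation}
with $\chi$ smooth on $\R\times\sph$. To see this we use the theorem that the dual
Radon transform, $\chi\mapsto\int d\omega\,\chi(-\omega\cdot x,\omega)$, maps
$C^\infty(\R\times\sph)$ onto $C^\infty(\R^d)$ \cite{hertle,gonz}. It annihilates the
functions that are odd under $(\lambda,\omega)\mapsto(-\lambda,-\omega)$. We may
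therefore choose even preimages $\chi_0,\chi_1$ of the two Cauchy data of $\tV\psi$
at $t=0$, and set $\chi=\chi_0+\int_0^\lambda\chi_1\,d\lambda'$. The second term and
$\pa_\lambda\chi_0$ are odd. Hence $\int d\omega\,\chi(t-\omega\cdot x,\omega)$ is a
solution of the wave equation with the same Cauchy data as $\tV\psi$. Applying $V$
gives \eqref{whit}. The function $\chi$ is not unique.

\section{The massless limit}
\label{sec:massless}
The kernels in \eqref{V} and \eqref{Vt} are entire in $m^2$, and so is $E_m$. For a
fixed source $J$, in particular for fixed Cauchy data, $\Rad_m(E_m*J)$ is therefore
an entire function of $m^2$ after pairing with a test function. By \eqref{back} the
same is true of $\Rad_m^{-1}F$ for fixed $F\in\Bd$. At $m=0$ they reduce to the
ordinary Radon transform of the source and its inverse \eqref{fg}. No divergent
factor has to be removed. For $d=3$ and smooth data the limit is the radiation field,
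\begin{equation}
\Rad_0\phi\,(\lambda,(1,\omega))=4\pi\lim_{r\to\infty}r\,\phi(\lambda+r,r\omega),
\end{equation}
as follows from the retarded potential.

The rate of convergence is explicit. Let $J$ be a finite measure with
$|X^2|\leqslant\rho^2$ on its support. Bounding the tail in \eqref{Rexp} term by term
gives, for every $q$,
\begin{equation}
\big\|\Rad_m(E_m*J)(\cdot,q)-\Rad_0(E_0*J)(\cdot,q)\big\|
\leqslant\left(\Fz{h+1}{\tfrac14m^2\rho^2}-1\right)\|J\| ,
\end{equation}
where both norms are total variations. The right side is
$m^2\rho^2\|J\|/(2d+2)+O(m^4)$. Equality holds for a point source at $Y$ with
$Y^2=\rho^2$, whose tail is positive.

\section{Covariance and representation theory}
\label{sec:rep}
\subsection{Uniqueness}
Let us ask how far symmetry and locality determine the transform. We call $T$ a
\emph{covariant transform} if it assigns to $\phi\in\Sol_m$ and $q\in\LC$ a compactly
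supported distribution $T\phi(\cdot,q)$ on $\R$, with three properties.
\begin{itemize}
\item[(T1)] It is linear and continuous, in the sense that for each $q$ and each
smooth $\chi$ the functional $\phi\mapsto\langle T\phi(\cdot,q),\chi\rangle$ is the
pairing with a smooth solution of \eqref{KG}.
\item[(T2)] $T(\phi\circ\Lambda^{-1})(\lambda,\Lambda q)=T\phi(\lambda,q)$ for every
Lorentz transformation $\Lambda$.
\item[(T3)] It has the weight of a Radon transform,
$T\phi(\varrho\lambda,\varrho q)=\varrho^{-1}T\phi(\lambda,q)$ for $\varrho>0$.
\end{itemize}
We call $T$ \emph{local for} a compact convex set $\Omega$ if $T\phi(\cdot,q)$ is
supported in $[-b_-(q),b_+(q)]$ whenever $\phi$ vanishes in $\Omega'$.
\begin{statement}{(III)}
Let $T$ be a covariant transform.

(a) It is local for all compact convex sets containing the origin if and only if
there is a distribution $\mu$ supported in $[0,1]$ such that
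\begin{equation}
\label{mu}
\langle T\phi(\cdot,q),\chi\rangle
=\big\langle\mu(s)\otimes\Rad_m\phi(\lambda,q),\ \chi(s\lambda)\big\rangle .
\end{equation}

(b) If $m>0$ and $T$ is local for all one-point sets, then $T=0$.
\end{statement}

We first determine the moments of $T\phi$. By (T1), the $n$-th moment is
$(\phi,\psi(\cdot\,;q))$ for a unique smooth solution $\psi$. Let $u=\tV\psi$, which
solves the wave equation. By (T2) and (T3),
\begin{equation}
u(\Lambda X;\Lambda q)=u(X;q),\qquad u(X;\varrho q)=\varrho^nu(X;q).
\end{equation}
Consider the parabolic subgroup that fixes the ray of $q$. Its null rotations and its
boost act transitively on each level set of $X^2$ within each half-space
$\pm q\cdot X>0$, and they leave $u/(-q\cdot X)^n$ invariant. Hence
$u=(-q\cdot X)^n\beta_\pm(X^2)$ on the two half-spaces, with $\beta_\pm$ smooth on
$\R$. The wave equation becomes
\begin{equation}
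z\beta_\pm''(z)+(n+h+1)\beta_\pm'(z)=0,
\end{equation}
whose only smooth solutions are constants. Smoothness of $u$ across $q\cdot X=0$
makes the two constants equal, and covariance makes them independent of $q$.
Therefore
\begin{equation}
\label{cn}
\langle T\phi(\cdot,q),\lambda^n\rangle=c_n\Op_n(q)
\end{equation}
for some numbers $c_n$. For the point source $\phi_Y=E_m*\delta_Y$ with
$-q\cdot Y=1$, equation \eqref{On} shows that these moments are
\begin{equation}
\label{pt}
c_n\,\Fz{n+h+1}{\tfrac14m^2Y^2}.
\end{equation}

To prove (a), take $Y$ null, and let $\Omega$ be the segment from the origin to $Y$.
The field $\phi_Y$ vanishes in $\Omega'$. If $T$ is local, $\mu=T\phi_Y(\cdot,q)$ is
thus supported in $[0,1]$, and its moments are $c_n$ by \eqref{pt}. Then \eqref{cn}
says that \eqref{mu} holds for all polynomials $\chi$, and hence for all smooth
$\chi$. Conversely, \eqref{mu} is local by (II), because multiplication by
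$s\in[0,1]$ maps an interval containing zero into itself.

To prove (b), note that the moments of a distribution supported at $\lambda=1$ are
polynomial in $n$. Taking $Y$ null in \eqref{pt} shows that $c_n=c(n)$ for a
polynomial $c$. Taking $Y$ spacelike, so that $y_0=m^2Y^2/4>0$, shows that
\begin{equation}
\label{carl}
c(\nu)\,\Fz{\nu+h+1}{y_0}=p(\nu)
\end{equation}
at $\nu=0,1,2,\ldots$, for another polynomial $p$. Both sides are holomorphic and
polynomially bounded for $\operatorname{Re}\nu\geqslant0$. By Carlson's theorem
\cite{tit}, such a function is determined by its values at these integers. So
\eqref{carl} holds in the half-plane, and by continuation for all $\nu$. The
hypergeometric function has a pole at $\nu+h+1=-j$ for every $j\geqslant0$, with
residue a non-zero multiple of $y_0^{j+1}\Fz{j+2}{y_0}>0$. The polynomial $c$ must
vanish at all these points. Hence $c=0$, and $T=0$ by \eqref{cn}. This proves (III).

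In particular, $\Rad_m$ is the only local covariant transform that agrees with the
ordinary Radon transform for sources on the light cone, which is the case
$\mu=\delta(s-1)$. Part (b) shows that no other covariant transform can dispense with
the condition on the origin in (II). The origin itself may of course be placed at any
point of $\M$.

\subsection{Translations and spin}
The action of the Lorentz group on $\Bd$ does not involve the mass. The mass appears
in the action of translations. Let
\begin{equation}
D_\mu=\Big(h+q\cdot\frac{\pa}{\pa q}\Big)\frac{\pa}{\pa q^\mu}-\frac12q_\mu\Box_q
\end{equation}
be the Todorov operator, which is well defined on functions on $\LC$ \cite{tod}. With
$w=-q\cdot X$ and $B_n=\Fz{n+h+1}{y}$ we have
\begin{equation}
\begin{gathered}
D_\mu w^{n+1}=-(n+1)\Big((n+h)X_\mu w^n+\frac n2\,q_\mu X^2w^{n-1}\Big),\\
\pa_\mu B_n=\frac{m^2X_\mu B_{n+1}}{2(n+h+1)},\qquad
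B_{n-1}=B_n+\frac{y\,B_{n+1}}{(n+h)(n+h+1)} .
\end{gathered}
\end{equation}
These express $\pa_\mu\psi_n$ through $\psi_{n-1}$ and $\psi_{n+1}$. Since
$(\pa_\mu\phi,\psi_n)=-(\phi,\pa_\mu\psi_n)$, the tower of $\pa_\mu\phi$ is
\begin{equation}
\label{transl}
\Op_n[\pa_\mu\phi]=n\,q_\mu\Op_{n-1}
+\frac{m^2}{2(n+1)(n+h)(n+h+1)}\,D_\mu\Op_{n+1}.
\end{equation}
The shift of $\D$ in both directions is familiar from the massive momentum operator
of \cite{lz}. A free field with spin has components that obey \eqref{KG}, together
with linear constraints with constant coefficients. Statements (I) and (II) apply to
each component, and \eqref{transl} converts the constraints into relations between
the towers.

\section{Summary and discussions}
\label{sec:sum}
We have identified the free scalar fields with compactly supported data in
$(d+1)$-dimensional Minkowski space with the towers of conformal fields on $\sph$
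described by (B1) and (B2). The identification is a Radon transform over null
hyperplanes, with a tail produced by the mass. Its inverse is a convergent
superposition of the reconstructions introduced in \cite{br}, with all constants
fixed. It covers the interior and the exterior of the light cone together, holds for
every $d\geqslant2$, and is entire in $m^2$. The support theorem gives a necessary
and sufficient condition on the boundary data for a massive field to be localised in
a convex region containing the origin. Locality and covariance in turn determine the
transform, up to the averages \eqref{mu}.

Some limitations should be kept in mind. The fields are free and there is no gravity.
The bijection and the support theorem concern compactly supported data, while for
general smooth solutions we have only the representation \eqref{whit}. For $m>0$ the
function $\Rad_m\phi$ is not an asymptotic value of $\phi$, and translations do not
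act on it geometrically, in agreement with the obstruction of \cite{helfer}. Finally,
unlike the maps of \cite{zheng,cdf}, ours is not claimed to preserve the inner
product or the symplectic form. These can be computed from the boundary data by means
of \eqref{inv}. It would be interesting to find out whether the support theorem has a
counterpart for interacting fields.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{Two hypergeometric identities}
\subsection{The inverse of $V_c$}
Let $P$ be homogeneous of degree $n$, and put $\nu=n+c-1>0$. Applying \eqref{Vpol}
twice, and using
$(\nu+k)_k\,(\nu+2k)\,(\nu+2k+1)_{l-k}=(\nu+k)_{l+1}$, we find
\begin{equation}
\label{comp}
V_c\tV_cP=P\sum_{l=0}^\infty\frac{y^l}{l!}\sum_{k=0}^l(-1)^k\binom lk
\frac{\nu+2k}{(\nu+k)_{l+1}} .
\end{equation}
The inner sum is one for $l=0$. For $l\geqslant1$ the identity
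$l(\nu+2k)=(l-k)(\nu+k)+k(\nu+k+l)$ gives
\begin{equation}
\binom lk\frac{\nu+2k}{(\nu+k)_{l+1}}=\tau_k+\tau_{k-1},\qquad
\tau_k=\binom{l-1}{k}\frac1{(\nu+k+1)_l},
\end{equation}
with $\tau_{-1}=\tau_l=0$. The inner sum in \eqref{comp} thus telescopes to zero, and
$V_c\tV_cP=P$.

On formal power series, $V_c$ is the identity plus terms that raise the degree. It is
therefore invertible there, and its right inverse $\tV_c$ is also its left inverse.
The entire function $\tV_cV_cP$ has Taylor series $P$, and so equals $P$. Both
identities extend to $C^\infty(\M)$ by continuity and the density of polynomials.

\subsection{The plane wave formula \eqref{plane}}
The operator $\tV$ depends only on $m^2$, so it suffices to take the upper sign. The
integrand in \eqref{plane} is a conformal field of dimension $2h$ in $q$. Both sides
are thus Lorentz invariant functions of $(U,X)$, and we may take $U=(1,0)$. Both are
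then entire, rotation invariant solutions of the wave equation. Such a solution has
the form $\sum_ja_j(t)|x|^{2j}$ with $2(j+1)(2j+d)\,a_{j+1}=a_j''$, so it is
determined by its values at $x=0$.

At $x=0$ the right side of \eqref{plane} is $\Fo{-imt/2}$. On the left side we apply
\eqref{Vpol} to the Taylor series of $e^{-imt}$, with $y=(-imt)^2/4$. The coefficient
of $(-imt)^n$ is
\begin{equation}
\sum_{0\leqslant k\leqslant n/2}
\frac{(-1)^k\,\Gamma(n+h-k)}{4^k\,k!\,(n-2k)!\,\Gamma(n+h)}
=\frac{C_n^{h}(1)}{2^n(h)_n}=\frac{(2h)_n}{2^n(h)_n\,n!},
\end{equation}
where we used the explicit series of the Gegenbauer polynomial $C_n^h$ and its value
$C_n^h(1)=(2h)_n/n!$. This is also the coefficient on the right side, which proves
\eqref{plane}.

\end{document}
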